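\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\tb}{\bar t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Explosive condensation in the Waclaw--Evans process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Waclaw--Evans process is a totally asymmetric lattice gas whose jump rates
grow like a power $\gamma$ of the occupation numbers at both the departure and
the target site. For $\gamma>2$ it was predicted in 2012 to condense
explosively: on a ring of $L$ sites, a condensate should appear in a time of
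order $(\log L)^{1-\gamma}$, which vanishes as the system grows. We prove that a
positive fraction of all particles gathers on one site in time
$(\log L)^{1-\gamma+o(1)}$ for Poisson initial data, and in a time of exactly
the predicted order for geometric initial data. The result holds for every
$\gamma>2$ at high density. When the diffusion parameter is small it holds at
all supercritical densities, and even at some subcritical ones, where the
stationary state has no condensate. The proof uses a two-scale form of the
generator near a large pile. The fast part is a pair of birth and death
processes, and its harmonic measure determines the mass that the pile gains in
one step.
\end{abstract}

\section{Introduction}

The process introduced by Waclaw and Evans \cite{WE} is a nonlinear relative of
the inclusion process. Particles move in one direction around a ring of $L$
sites. A site with $n$ particles sends one to a neighbour with $k$ particles at
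rate $((n+\eps)^\gamma-\eps^\gamma)(k+\eps)^\gamma$. For $\gamma=1$ this is the
totally asymmetric inclusion process with diffusion parameter $\eps$. For
$\gamma>2$ the stationary measures condense above a finite critical density.

In the familiar condensing systems, the condensate is built by a coarsening
process which takes longer on a larger lattice. Waclaw and Evans found the
opposite behaviour. Large piles move faster than small ones and collect mass as
they go, so that their growth accelerates. From simulations, an analysis of
collisions of two piles and an extreme value argument, they predicted that the
condensate forms in a time of order $(\log L)^{1-\gamma}$. They called this
\emph{explosive condensation}. In this paper we prove that a macroscopic pile
forms explosively, with the predicted exponent.

The phenomenon was studied further, by heuristic and numerical methods, in
\cite{EW}, and for symmetric dynamics in \cite{CCG}. Its mean-field analogue is
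instantaneous gelation. For this there are theorems on coagulation equations
\cite{CdC}, stochastic coagulation \cite{Jeon} and exchange-driven growth
\cite{Es}. Rigorous work on the dynamics of condensates on a lattice has
concentrated on inclusion processes \cite{GRV,KS,KL} and zero-range processes
(see \cite{BCL} and its references). We are not aware of an earlier proof of
explosive condensation on a lattice, for any choice of the parameters.

Our starting point is the idea used by Grosskinsky, Redig and Vafayi \cite{GRV}
for the symmetric inclusion process. They split the generator into a slow part
and a fast part with absorbing states. They then describe the motion of
condensates through the harmonic measure of the fast part, which they study with
martingales. We use this idea, but none of their theorems. In our setting the
parameters are fixed, and the scales are separated by the height of a pile. The
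fast part acts on the two neighbours of the pile and is absorbed when the pile
has advanced by one site. Its harmonic measure is the law of the mass left
behind.

Two further ingredients are needed, because the number of sites diverges. First,
monotone harmonic functions of the fast part give supermartingales for the full
process. This yields a lower bound on the growth of a pile whatever happens
behind it. Second, many piles start to grow at different places. We show by a
change of measure that the first one to reach a certain height completes almost
a full lap before any rival ahead of it becomes dangerous.

Section \ref{sec:res} contains the definitions, the results and a discussion of
their scope. Section \ref{sec:lem} gives the comparison with the fast process and
the lower bound on the condensation time. The upper bound is proved in Section
\ref{sec:single}, which follows a single pile, and Section \ref{sec:comp}, which
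treats the competition between piles. In Section \ref{sec:gain} we estimate the
harmonic measure and find densities at which a pile gains mass.

\section{Definitions and main results}\label{sec:res}

\subsection{The model and the auxiliary fast process}

Fix $\gamma>2$ and $\eps>0$, and put
\[
v(n)=(n+\eps)^\gamma,\qquad g(n)=v(n)-v(0).
\]
The function $g$ is convex on $[0,\infty)$, with $g(0)=0$ and
$n^\gamma\le g(n)\le v(n)$. The Waclaw--Evans process $(\eta(t):t\ge0)$ on the
ring $\Z/L\Z$ has generator
\begin{equation}\label{gen}
\cL f(\eta)=\sum_x g(\eta_x)\,v(\eta_{x+1})\big(f(\eta^{x,x+1})-f(\eta)\big),
\end{equation}
where $\eta^{x,x+1}$ is obtained from $\eta$ by moving a particle from $x$ to
$x+1$. It is a misanthrope process \cite{Co}, and has stationary product measures
with weights and critical density \cite{WE,EW}
\begin{equation}\label{rhoc}
w(n)=\frac{v(0)}{v(n)}\prod_{j=1}^n\frac{v(j)}{g(j)}\asymp (1+n)^{-\gamma},\qquad
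\rho_c=\frac{\sum_{n\ge0} n\,w(n)}{\sum_{n\ge0} w(n)}<\infty .
\end{equation}

The initial values $\eta_x(0)$ are independent, with a law $\mu$ of mean $\rho$
which does not depend on $L$. We assume that, for some constants $c,C>0$,
\begin{equation}\label{mu}
\mu(0)>0,\qquad e^{-Cn^2}\le\mu([n,\infty))\le Ce^{-cn}\quad\mbox{for all }n\ge1 .
\end{equation}
The size of the largest initial piles is measured by
\[
m_L=\max\big\{n:\mu([n,\infty))\ge L^{-1/2}\big\}.
\]
By \eqref{mu}, the order of $m_L$ is between $\sqrt{\log L}$ and $\log L$. It is
$\log L/\log\log L$ for a Poisson law and $\log L$ for a geometric law.

Suppose that a site carries $m\gg1$ particles, and that its left and right
neighbours carry $i$ and $j$. The two adjacent bonds then have rates $g(i)v(m)$
and $g(m)v(j)$. To leading order in $m$, the generator is therefore
$m^\gamma\cL'$, where
\begin{equation}\label{fast}
\cL'f(i,j)=g(i)\big(f(i-1,j)-f(i,j)\big)+v(j)\big(f(i,j+1)-f(i,j)\big).
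\end{equation}
This \emph{fast process} consists of a death process and an independent birth
process. The birth process explodes, and we regard the states with $j=\infty$ as
absorbing. Absorption means that the pile has moved one site to the right. Since
the left neighbour is the site which the pile has just vacated, the relevant
starting points are $(\infty,n)$.

Let $\nu_n$ be the harmonic measure from $(\infty,n)$, that is, the law of $i$ at
absorption. With independent standard exponential variables $E_j,E_j'$, put
\[
S_k=\sum_{j\ge k}\frac{E_j}{g(j)}\quad(k\ge1),\qquad
B_n=\sum_{j\ge n}\frac{E'_j}{v(j)}\quad(n\ge0).
\]
Then $\nu_n([k,\infty))=\P(S_k>B_n)$. We define
\begin{equation}\label{gain}
h(n)=\sum_{k\ge1}\P(S_k>B_n),\qquad a(\mu)=\sum_{n\ge0}\mu(n)\big(n-h(n)\big).
\end{equation}
Thus $h$ is the harmonic projection of the occupation number of the left
neighbour. A very large pile which meets $n$ particles leaves $h(n)$ behind on
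average, and $a(\mu)$ is its mean gain per site in the initial environment. This
picture motivates the definitions, but is not assumed in the proofs.

\subsection{Main results}

For $\alpha>0$ define the condensation time
\[
T_L(\alpha)=\inf\big\{t\ge0:\max_x\eta_x(t)\ge\alpha L\big\}.
\]

\begin{theorem}\label{thm1}
Let $\gamma>2$ and $\eps>0$. Assume \eqref{mu} and $a(\mu)>0$. For every
$\alpha\in(0,a(\mu))$ there are constants $c,C>0$ such that
\[
\lim_{L\to\infty}\P\Big(c\,(\log L)^{1-\gamma}\le T_L(\alpha)\le C\,m_L^{1-\gamma}\Big)=1 .
\]
The lower bound holds for all $\alpha>0$, whatever the sign of $a(\mu)$.
\end{theorem}

In particular $T_L(\alpha)\to0$ in probability. For Poisson initial data,
\[
\frac{\log T_L(\alpha)}{\log\log L}\longrightarrow1-\gamma
\quad\mbox{in probability},
\]
and for geometric initial data $T_L(\alpha)$ is of exact order
$(\log L)^{1-\gamma}$. The second theorem verifies the hypothesis $a(\mu)>0$.

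\begin{theorem}\label{thm2}
Let $\gamma>2$, and let $\mu$ be the Poisson or the geometric law on
$\{0,1,\dots\}$ with mean $\rho$.
\begin{enumerate}
\item For every $\eps>0$, we have $a(\mu)>0$ if $\rho$ is large enough.
\item There are $\eps_0>0$ and $\kappa\in(0,1)$, depending only on $\gamma$, such
that $a(\mu)>0$ whenever $\eps<\eps_0$ and $\rho\ge(1-\kappa)\rho_c$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

For small $\eps$, the two theorems give explosive condensation for every
$\gamma>2$ and every supercritical density. They also show that $\rho_c$ is not
the threshold for the phenomenon. For $(1-\kappa)\rho_c\le\rho<\rho_c$ a
macroscopic pile appears in vanishing time, although the stationary state has
none.

Our results concern the formation of the macroscopic pile, which takes one lap
of the ring. In \cite{WE} the same time scale is also predicted for the
relaxation to stationarity, where the condensate holds about $(\rho-\rho_c)L$
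particles. Our lower bound applies to the time needed to reach that size. We do
not prove the upper bound for $\alpha\ge a(\mu)$, which would require control of
the later laps. Nor do we claim that the condition $a(\mu)>0$ is necessary, or
that it holds at all supercritical densities when $\eps$ is large.

\section{A comparison lemma and the lower bound}\label{sec:lem}

We use the following graphical construction. \emph{Bond $x$} joins $x$ to $x+1$.
Each bond carries an independent Poisson process of \emph{marks}
$(t,u)\in(0,\infty)^2$ with Lebesgue intensity. At a mark $(t,u)$ a particle
crosses the bond if the \emph{level} $u$ is at most the current rate of that
bond. The filtration $\cF_t$ is generated by $\eta(0)$ and the marks up to time
$t$. We write $\lambda=\log L$ and always take $L$ large. Constants $c,C>0$ do
not depend on $L$ and may change from line to line.

\subsection{One step of a pile}

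We stop the fast process after a fixed number $K\ge2$ of births. Put
\[
B_{n,K}=\sum_{j=n}^{n+K-1}\frac{E'_j}{v(j)},\qquad
\nu_n^K([k,\infty))=\P(S_k>B_{n,K}),
\]
and let $h_K(n)$ be the mean of the law $\nu_n^K$ so defined. We have
$\P(B_{n,2}\le t)\le v(n+1)^2t^2/2$ and $\E S_k^2\le2(\E S_k)^2$. Hence
\begin{equation}\label{tail}
\nu_n([k,\infty))\le\nu^K_n([k,\infty))\le v(n+1)^2\Big(\sum_{j\ge k}j^{-\gamma}\Big)^2
\le C(1+n)^{2\gamma}k^{2-2\gamma}.
\end{equation}
Since $\gamma>2$, it follows that
\begin{equation}\label{mom}
\sum_k k^2\nu_n^K(k)\le C(1+n)^{2\gamma},\qquad h_K(n)\le C(1+n)^\gamma ,
\end{equation}
uniformly in $K$, and that $h_K(n)\downarrow h(n)$ as $K\to\infty$.

\begin{lemma}\label{step}
Let $\sigma$ be a stopping time and $x$ an $\cF_\sigma$-measurable site. Put
$Y=\eta_x(\sigma)$ and $n=\eta_{x+2}(\sigma)$. Let $\sigma'$ be the time of the
$K$-th jump across bond $x+1$ after $\sigma$. Let $J$ be the number of jumps
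across bond $x$ in $(\sigma,\sigma']$, and $D=(Y-J)_+$. On the event
$\{\sigma<\infty,\,Y\ge4K\}$,
\begin{gather}
\eta_{x+1}(\sigma')\ge Y+\eta_{x+1}(\sigma)-K-D,\label{s1}\\
\E[(\sigma'-\sigma)^2\mid\cF_\sigma]^{1/2}\le C_KY^{-\gamma},\label{s2}\\
\E[D\mid\cF_\sigma]\le h_K(n),\qquad \E[D^2\mid\cF_\sigma]\le C(1+n)^{2\gamma}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{s1} follows from $\eta_{x+1}(\sigma')=\eta_{x+1}(\sigma)+J-K$.

Consider times between $\sigma$ and $\sigma'$. After $l<Y/2$ jumps across bond
$x$, that bond has rate at least $(Y/2)^\gamma v((l-K)_+)$. After
$\lceil Y/2\rceil$ such jumps, site $x+1$ holds at least $Y/2-K\ge Y/4$
particles, so bond $x+1$ has rate at least $(Y/4)^\gamma v(0)$. Thus
$\sigma'-\sigma$ is stochastically dominated by a sum of independent exponential
variables whose total mean is at most a constant times $Y^{-\gamma}$. This gives
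\eqref{s2}.

For \eqref{s3}, let $f\ge0$ be nondecreasing. For $n\le j\le n+K$, let $H(i,j)$
be the expected value of $f$ at the first coordinate of the fast process, started
from $(i,j)$ and stopped when the second coordinate reaches $n+K$. Then
$H(i,n+K)=f(i)$, and $\cL'H=0$ for $j<n+K$. The function $H$ is nondecreasing in
$i$. It is also nondecreasing in $j$, because a larger $j$ leaves less time for
deaths.

For $t\in[\sigma,\sigma']$, let $i_t$ be the positive part of $Y$ minus the
number of jumps across bond $x$ in $(\sigma,t]$. Let $j_t$ be $n$ plus the number
of jumps across bond $x+1$ in $(\sigma,t]$. Then $\eta_x(t)\ge i_t$ and
$\eta_{x+2}(t)\le j_t$. Using $g\le v$, we see that $i_t$ decreases at rate at
least $v(\eta_{x+1})g(i_t)$, while $j_t$ increases at rate at most
$v(\eta_{x+1})v(j_t)$. By the monotonicity of $H$, the drift of $H(i_t,j_t)$ is
at most
\[
v(\eta_{x+1})\,\cL'H(i_t,j_t)=0 .
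\]
As $H(i_t,j_t)\le f(Y)$, optional stopping gives
$\E[f(D)\mid\cF_\sigma]\le H(Y,n)\le\sum_kf(k)\nu_n^K(k)$. Take $f(k)=k$ and
$f(k)=k^2$, and use \eqref{mom}.
\end{proof}

\subsection{Active intervals and the lower bound}\label{sec:active}

An \emph{interval} $I$ is an arc of the ring with $|I|<L$ sites. Its initial mass
is $\|I\|=\sum_{x\in I}\eta_x(0)$. The \emph{data} of $I$ are the initial values
at its sites and the marks of the bonds which join two of its sites. Disjoint
intervals have independent data. The \emph{closed process} on $I$ is built from
these data alone, with no jumps into or out of $I$. We call $I$
\emph{$t$-active} if $|I|\ge2$ and its closed process has crossed every bond of
$I$ by time $t$.

In any of these processes, a site is \emph{void} at time $t$ if it has been empty
throughout $[0,t]$. The bonds crossed up to time $t$ link the sites into
\emph{components}. We shall use two observations repeatedly.
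\begin{itemize}
\item[(A)] If an interval $I$ is a component at time $t$, then up to that time
the process on $I$ is the closed process. So its occupation numbers are at most
$\|I\|$, and $I$ is $t$-active if $|I|\ge2$.
\item[(B)] Components merge two at a time. So, for an integer $1\le k<L/2$, a
component at time $t$ or a $t$-active interval with more than $k$ sites contains
a $t$-active interval $I$ with $k<|I|\le2k$.
\end{itemize}

\begin{lemma}\label{active}
There is $c_0>0$ such that, for $|I|=k$ and $t\le c_0k^{1-\gamma}$,
\[
\P(I\mbox{ is $t$-active})\le Ce^{-c_0k}.
\]
\end{lemma}

\begin{proof}
By \eqref{mu}, outside an event of probability $Ce^{-ck}$, we have
$\|I\|\le2\rho k$ and at least $\mu(0)k/2$ sites of $I$ other than its left end
are initially empty. For $I$ to be $t$-active, all these sites must receive a
particle by time $t$. The total rate of jumps into void sites is at most
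\[
v(0)\sum_{x\in I}g(\eta_x)\le v(0)\,g(2\rho k)\le Ck^\gamma .
\]
If $c_0$ is small, the number of such jumps up to time $t$ is dominated by a
Poisson variable of mean $\mu(0)k/4$. This variable reaches $\mu(0)k/2$ with
probability at most $e^{-ck}$. Decreasing $c_0$ if necessary gives the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm1}]
Take $k=\lceil C_0\lambda\rceil$ with $C_0$ large, and put
$t_1=c_0(2k)^{1-\gamma}\asymp\lambda^{1-\gamma}$. By Lemma \ref{active} and
\eqref{mu}, with probability $1-O(L^{-10})$ no interval with $k<|I|\le2k$ is
$t_1$-active, and all initial values are at most $C\lambda$. By (A) and (B),
\begin{equation}\label{early}
\P\Big(\max_{t\le t_1}\max_x\eta_x(t)>C\lambda^2\Big)=O(L^{-10}).
\end{equation}
Hence $\P(T_L(\alpha)>t_1)\to1$ for every $\alpha>0$.
\end{proof}

\section{The upper bound: motion of a single pile}\label{sec:single}

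\subsection{Scales and good environments}

Write $a=a(\mu)$ and fix $\alpha\in(0,a)$. Choose $\delta\in(0,1/8)$ and then
$K\ge2$ such that
\[
a-5\delta>\max(\alpha,\delta),\qquad \sum_n\mu(n)h_K(n)\le\rho-a+\delta .
\]
The second choice is possible by \eqref{mom} and dominated convergence. With
$C_K$ from \eqref{s2}, fix $C_*$ such that
\begin{equation}\label{sm}
s(m):=C_*m^{1-\gamma}\ \ge\ 2C_K\sum_{k\ge0}\big(\delta(m+k)\big)^{-\gamma}
\quad\mbox{for all }m\ge1 .
\end{equation}
We shall prove that $\P(T_L(\alpha)\le\tb\,)\to1$, where $\tb=2s(m_L)$. From now
on, \emph{active} means $\tb$-active. We need four scales:
\begin{equation}\label{scales}
r=\Big\lfloor\tfrac12(c_0/\tb\,)^{1/(\gamma-1)}\Big\rfloor,\quad
M=\big\lceil\lambda^{(6\gamma+6)/(\gamma-2)}\big\rceil,\quad
R=\lceil M^\gamma\lambda^2\rceil,\quad \ell=\lceil R\lambda^2\rceil .
\end{equation}
Here $r\asymp m_L$, so $c\sqrt\lambda\le r\le C\lambda$. Also $M\ge\lambda^6$,
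and all four scales are bounded by a power of $\lambda$.

A \emph{nucleus} is an active interval with $r<|I|\le2r$. Let $p_L$ be the
expected number of nuclei with a given left end. By Lemma \ref{active},
$p_L\le Ce^{-c_0r}$, and therefore
\begin{equation}\label{pl}
\lambda^b\,p_L\to0\quad\mbox{for every }b>0 .
\end{equation}

To measure how much the environment at a site $k$ can change, put
\begin{equation}\label{wbar}
\overline W_k=\sum_{I\ni k,\ |I|\le R,\ I\ \mathrm{active}}(1+\|I\|)^{4\gamma}.
\end{equation}
Let $q_j$ be the probability that an interval of $j$ sites is active. The
Cauchy--Schwarz inequality gives
$\E\overline W_0\le C\sum_{j=2}^Rj^{4\gamma+1}\sqrt{q_j}$. For $j\le2r$ we have
$q_j\le Ce^{-c_0j}$, and $q_j\to0$ for each fixed $j$ because $\tb\to0$. For
$2r<j\le R$ we have $q_j\le Rp_L$ by (B). Consequently
\begin{equation}\label{dl}
\delta_L:=(\E\overline W_0)^{1/2}\to0 .
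\end{equation}

Given $N<L$, define $W_k$ as in \eqref{wbar}, but using only intervals
$I\subset[2,N]$. Let $\cE(m,N)$ be the event that, for all $2\le j\le N$,
\begin{gather}
\sum_{k=2}^jW_k\le\delta_Lj,\qquad (1+\eta_j(0))^{4\gamma}\le m+j,\label{e1}\\
\sum_{k=2}^j\eta_k(0)\ge(\rho-\delta)j-\delta m,\qquad
\sum_{k=2}^jh_K(\eta_k(0))\le(\rho-a+2\delta)j+\delta m .\label{e2}
\end{gather}
It depends only on the data of $[2,N]$. We write $\cE_x(m,N)$ for its translate
by $x$. Uniformly in $N$,
\begin{equation}\label{eprob}
\P(\cE(m,N))\to1\quad\mbox{as }L,m\to\infty .
\end{equation}
Indeed, $W_k\le\overline W_k$ and the family $(\overline W_k)$ is stationary
under rotations. By the maximal ergodic inequality, the first condition fails
with probability at most $\E\overline W_0/\delta_L=\delta_L$. The second
condition follows from \eqref{mu} and a union bound, and \eqref{e2} from the
strong law of large numbers.

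\subsection{Growth of the pile}

\begin{proposition}\label{run}
Let $m=m(L)\to\infty$ and $2\ell\le N\le L-\ell-1$, and put $k_*=N-\ell-4$. Let
$\sigma$ be a stopping time and $X$ an $\cF_\sigma$-measurable site. Label the
sites so that $X=0$. Let $\mathcal A$ be the event that the following hold.
\begin{enumerate}
\item $\sigma+s(m)\le\tb$, $\eta_0(\sigma)\ge m$, and site $1$ is void at time
$\sigma$.
\item $\cE(m,N)$ occurs.
\item There is $y\in[N-\ell,N]$ such that, in the closed process $\zeta$ on
$[2,y]$ at time $\sigma+s(m)$, site $y$ is void and all components have at most
$R$ sites.
\end{enumerate}
Then on $\mathcal A$, outside an event of probability $o(1)$, there is a time
$t\le\sigma+s(m)$ at which bonds $1,\dots,k_*$ have all been crossed and
$\eta_{k_*}(t)\ge(a-5\delta)k_*$.
\end{proposition}

\begin{proof}
Put $\sigma_0=\sigma$, and let $\sigma_{k+1}$ be the time of the $K$-th jump
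across bond $k+1$ after $\sigma_k$. Write
\[
Y_k=\eta_k(\sigma_k),\qquad n_k=\eta_{k+2}(\sigma_k),\qquad z_k=m+k,
\]
and let $D_k$ be the variable $D$ of Lemma \ref{step} for the time $\sigma_k$ and
the site $k$. Let $k^\circ$ be the first $k\le k_*$ at which one of the
inequalities
\begin{equation}\label{adm}
Y_k\ge\delta z_k,\qquad (1+n_k)^{4\gamma}\le2z_k
\end{equation}
fails, and $k^\circ=k_*$ if there is none. If $\sigma=\infty$, put $k^\circ=0$.
The event $\{k<k^\circ\}$ belongs to $\cF_{\sigma_k}$, and Lemma \ref{step}
applies on it.

\emph{Step 1: three likely events.} With probability $1-o(1)$:
\begin{itemize}
\item[(i)] $\sum_{k<k^\circ}(\sigma_{k+1}-\sigma_k)\le s(m)$;
\item[(ii)] for every $k<k^\circ$, bond $k+2$ has no mark in the time interval
$(\sigma_k,\sigma_{k+1}]$ with level at most
$u_k:=v\big(K+(2z_k)^{1/(4\gamma)}\big)^2$;
\item[(iii)] $\sum_{k<j}\big(D_k-h_K(n_k)\big)\le\delta z_j$ for all
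$j\le k^\circ$.
\end{itemize}
For (i), by \eqref{s2} and \eqref{sm} the conditional means of the summands add
up to at most $s(m)/2$. Their conditional variances add up to
$O(m^{1-2\gamma})=o(s(m)^2)$, so Chebyshev's inequality applies. For (ii), we
have $u_k\le Cz_k^{1/2}$. By \eqref{s2}, the expected number of the marks in
question is at most $C\sum_kz_k^{1/2-\gamma}=o(1)$. For (iii), by \eqref{s3} the
variable $D_k$ has conditional mean at most $h_K(n_k)$ and conditional variance
at most $Cz_k^{1/2}$. We use the H\'ajek--R\'enyi--Chow inequality \cite{Chow},
which states that
\[
\P\big(\sup_j|Q_j|/z_j\ge\delta\big)\le\delta^{-2}\sum_{j\ge1}z_j^{-2}\,\E(Q_j-Q_{j-1})^2
\]
for a martingale with $Q_0=0$ and positive nondecreasing $z_j$. It shows that
(iii) fails with probability at most $C\sum_kz_k^{-3/2}=o(1)$.

From now on we argue pathwise, on the intersection of $\mathcal A$ with
(i)--(iii). Let $t\le\sigma+s(m)$ and $2\le j\le y$. Either the component of $j$
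in $\zeta$ at time $t$ is $\{j\}$, so that $\zeta_j(t)=\eta_j(0)$, or it is one
of the intervals counted in $W_j$. By \eqref{e1}, in both cases
\begin{equation}\label{zeta}
(1+\zeta_j(t))^{4\gamma}\le m+j .
\end{equation}

\emph{Step 2: the pile does not disturb the sites ahead of it.} We claim that for
every $k\le k^\circ$,
\begin{equation}\label{agree}
\eta=\zeta\quad\mbox{on }[k+2,y]\mbox{ up to time }\sigma_k ,
\end{equation}
and that for $k\ge1$ the two processes have the same jumps across bond $k+1$ up
to time $\sigma_k$.

For $k=0$ this holds because site $1$ is void in $\eta$ and site $y$ is void in
$\zeta$. Suppose that it holds for some $k<k^\circ$. During
$(\sigma_k,\sigma_{k+1}]$ the processes continue to agree on $[k+3,y]$ until one
of them has a jump across bond $k+2$. In this period $\eta_{k+2}\le n_k+K$.
Together with \eqref{zeta}, this shows that until such a jump, bond $k+2$ has
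rate at most $u_k$ in both processes. By (ii) no such jump occurs, and the claim
follows for $k+1$.

In particular $n_k=\zeta_{k+2}(\sigma_k)$. So the second inequality in
\eqref{adm} holds for all $k\le k^\circ$.

\emph{Step 3: the mass balance.} Let $1\le k<k^\circ$. If $W_{k+1}=0$, then bond
$k+1$ has not been crossed by time $\sigma_k$ in $\zeta$, and hence not in
$\eta$. Since $K$ particles crossed bond $k$ in $(\sigma_{k-1},\sigma_k]$, we
then have $\eta_{k+1}(\sigma_k)\ge\eta_{k+1}(0)+K$. If $W_{k+1}>0$, then
$W_{k+1}\ge1+\eta_{k+1}(0)$. In both cases
\[
\eta_{k+1}(\sigma_k)-K\ge\eta_{k+1}(0)-KW_{k+1}.
\]
Similarly, for $0\le k<k^\circ$, either $n_k=\eta_{k+2}(0)$ or
$(1+n_k)^{4\gamma}\le W_{k+2}$. By \eqref{mom},
\[
h_K(n_k)\le h_K(\eta_{k+2}(0))+CW_{k+2}.
\]
We sum \eqref{s1} over $k<j$, and use these bounds with (iii), \eqref{e1} and
\eqref{e2}. For $j\le k^\circ$ and large $L$ we obtain
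\begin{align*}
Y_j&\ge m-K+\sum_{k=2}^j\eta_k(0)-\sum_{k=2}^{j+1}h_K(\eta_k(0))
-C\sum_{k=2}^{j+1}W_k-\delta z_j\\
&\ge(1-3\delta)m-C+(a-4\delta-C\delta_L)j\ \ge\ \frac m2+(a-5\delta)j .
\end{align*}
Thus the first inequality in \eqref{adm} also holds at $k^\circ$, which forces
$k^\circ=k_*$. The proposition follows with $t=\sigma_{k_*}$.
\end{proof}

\section{The upper bound continued: competition between piles}\label{sec:comp}

To use Proposition \ref{run} for a whole lap, we need a large pile ahead of which
no other pile runs away. We find one by comparison with a process in which large
piles are stopped.

\subsection{The blocked process}

The \emph{blocked process}, on the ring or on an interval with closed ends, uses
the same data as before, with one change. A jump across bond $x$ is suppressed if
site $x$ has at least $M$ particles and site $x+1$ is void. We say that $x$
\emph{ignites} when this situation first occurs. It then persists for ever, so
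that bond $x$ is never crossed. In particular no jump is suppressed inside a
component. Therefore (A), (B) and the proof of \eqref{early} apply to all blocked
processes.

Let $\omega$ be the blocked process on the ring. Let $\tau_x\in[0,\infty]$ be the
time at which $x$ ignites in $\omega$, and $\tau=\min_x\tau_x$. Then
\begin{equation}\label{same}
\eta(t)=\omega(t)\quad\mbox{for }t\le\tau .
\end{equation}

Call a site a \emph{$k$-wall} if it is initially empty and lies in no active
interval with at most $k$ sites. For $k\le R$ this has probability at least
$\mu(0)-\E\overline W_0\ge\mu(0)/2$. These events are independent for sites at
mutual distance at least $2k$.

\begin{lemma}\label{good}
There is an event $\cG$ of probability $1-O(L^{-10})$ on which the following
hold.
\begin{enumerate}
\item All initial values are at most $C\lambda$.
\item In every blocked process, all components at time $\tb$ have at most $R$
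sites.
\item Any $\ell$ consecutive sites include an $R$-wall.
\end{enumerate}
On $\cG$, every $R$-wall is void at time $\tb$ in every blocked process.
\end{lemma}

\begin{proof}
Item 1 follows from \eqref{mu}. Item 3 fails with probability at most
$Le^{-c\ell/R}\le Le^{-c\lambda^2}$. The final assertion follows from item 2 and
(A).

If item 2 fails, there is an interval $I$ with $R<|I|\le2R$ whose blocked process
crosses all its bonds by time $\tb$. There are at most $LR$ intervals of these
lengths, and we fix one.

Consider sites of $I$ spaced $4r$ apart, and note that $R/r\ge\lambda^2$. Outside
an event of probability $e^{-c\lambda^2}$, the interval contains at least
$cR/r$ $2r$-walls other than its left end. By independence, the probability that
it contains $\lceil\lambda\rceil$ disjoint nuclei is at most
$(2Rp_L)^{\lceil\lambda\rceil}$. By \eqref{pl}, this is smaller than any power of
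$L$.

Each of these walls must receive a first particle. Immediately afterwards its
component is active, and so has more than $2r$ sites. The particle therefore came
from the right end of a component with more than $r$ sites. By (B), each such
component contains a nucleus. So, outside the exceptional event, there are at
most $\lambda$ of them at any time up to $\tb$. Because of the blocking, each one
sends a particle to a void site at rate at most $v(0)g(M)$. The number of these
jumps is thus dominated by a Poisson variable of mean
$C\lambda M^\gamma\tb=o(R/r)$. It reaches $cR/r$ with probability at most
$e^{-c\lambda^2}$. A union bound over $I$ completes the proof.
\end{proof}

Let $\tau'_x$ be the time at which $x$ ignites in the blocked process on
$[x-\ell,x+1]$. On $\cG$ there is an $R$-wall $y\in[x-\ell,x-1]$. Up to time
$\tb$, this local process agrees with $\omega$ on $[y,x+1]$ for as long as $x+1$
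is void. Hence
\begin{equation}\label{loc}
\mbox{on }\cG,\qquad \tau_x\le t\iff\tau'_x\le t
\qquad\mbox{for all $x$ and all }t\le\tb .
\end{equation}
The times $\tau'_x$ and $\tau'_y$ are independent if $x$ and $y$ are at distance
greater than $\ell+1$. Their common distribution function
\[
F(t)=\P(\tau'_0\le t)
\]
is continuous on $[0,\infty)$, because almost surely there is no mark at a given
time.

Suppose that $\cG$ occurs and $\tau_0,\tau_j\le\tb$, where $1\le j\le\ell+1$.
Site $1$ is void for ever, so the component of $j$ at time $\tau_j$ lies in
$[2,j]$. Its mass is at least $M>C\lambda r$. It therefore has more than $r$
sites and contains a nucleus. The data of $[2,j]$ are independent of $\tau'_0$,
and so
\begin{equation}\label{near}
\P(\tau'_0\le t,\ \tau'_j\le t)\le\ell p_LF(t)+O(L^{-10})
\qquad(1\le j\le\ell+1,\ t\le\tb\,).
\end{equation}

\subsection{Ignition times}

Put $s=s(M)$, the time allowed in Proposition \ref{run} for a pile of height $M$.
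The next lemma says that $F$ hardly changes over such a time.

\begin{lemma}\label{shift}
Uniformly in $t\ge0$, we have $F(t+s)\le(1+o(1))F(t)+O(L^{-10})$.
\end{lemma}

\begin{proof}
Let $t_0=t_1/2$, with $t_1$ as in \eqref{early}, and put
$\theta=s/t_0\asymp M^{1-\gamma}\lambda^{\gamma-1}$. For large $L$ we have
$\theta\le1$ and $M>C\lambda^2$. If $t<t_0$, then
$F(t+s)\le F(t_1)=O(L^{-10})$ by \eqref{early}.

Let $t\ge t_0$. Let $P$ be the law of the path of the blocked process on
$[-\ell,1]$. Let $P'$ be its law when all rates are multiplied by $1+\theta$
during $[0,t_0]$. This is a deterministic change of time, so
$F(t+s)=P'(\tau'_0\le t)$. Let $J$ be the number of jumps in $[0,t_0]$, and $H$
the integral over $[0,t_0]$ of the original total jump rate. Then
\[
\frac{dP'}{dP}=(1+\theta)^Je^{-\theta H}\le e^{\theta(J-H)} .
\]
By \eqref{early}, with $P'$-probability $1-O(L^{-10})$ all occupation numbers
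stay below $C\lambda^2$ up to time $t_0$. In that case
$H\le H_0:=C\ell\lambda^{4\gamma}$. Under $P'$, the compensator of $J$ is
$(1+\theta)H$. Bernstein's inequality for counting processes gives
\[
P'\big(J-(1+\theta)H>\lambda\sqrt{H_0},\ H\le H_0\big)\le e^{-c\lambda^2}.
\]
Thus, outside a set of $P'$-probability $O(L^{-10})$, the density is at most
$\exp(\theta^2H_0+\theta\lambda\sqrt{H_0})$. Finally, by \eqref{scales},
\[
\theta\lambda\sqrt{H_0}\le CM^{1-\gamma/2}\lambda^{3\gamma+2}\le C/\lambda ,
\]
so this bound tends to $1$.
\end{proof}

We also need to know that ignition happens early enough.

\begin{lemma}\label{seed}
$\P(\tau\le\tb/2)\to1$.
\end{lemma}

\begin{proof}
Let $X$ be the first $x\in\{1,\dots,\lfloor L/2\rfloor\}$ with
$\eta_x(0)\ge m_L$ and $\eta_{x+1}(0)=0$. By the definition of $m_L$, such a site
exists with probability $1-o(1)$. Given $X=x$, the data of $[x+2,x+3\ell]$ have
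their original law. By \eqref{eprob} and \eqref{pl}, with probability $1-o(1)$
the event $\cE_X(m_L,3\ell)$ occurs and this interval contains no nucleus.

Assume in addition that $\cG$ occurs, and choose an $R$-wall
$y\in[X+2\ell,X+3\ell]$. By (B), all components of the closed process on
$[X+2,y]$ have at most $r$ sites at time $\tb$. So $y$ is void in that process.
Thus Proposition \ref{run} applies with $\sigma=0$, $m=m_L$ and $N=3\ell$.

It follows that, with probability $1-o(1)$, the process $\eta$ crosses
$2\ell-4>R$ consecutive bonds by time $s(m_L)=\tb/2$. On $\cG$ the process
$\omega$ does not. By \eqref{same}, this implies $\tau\le\tb/2$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm1}}

Fix $b>1$ and put
\[
t_*=\sup\{t\le\tb/2:F(t)\le b/L\}.
\]
Since $F$ is continuous and $F(0)=O(L^{-10})$, we have $F(t_*)\le b/L$, with
equality unless $t_*=\tb/2$. For large $L$ we also have $t_*+s\le\tb$, and
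$F(t_*+s)\le2b/L$ by Lemma \ref{shift}. Call two distinct sites \emph{close} if
their distance is at most $\ell+1$. By \eqref{near} and \eqref{pl},
\begin{equation}\label{close}
\sum_{x,y\ \mathrm{close}}\P(\tau'_x\le t_*+s,\ \tau'_y\le t_*+s)
\le Cb\,\ell^2p_L+O(L^{-8})=o(1).
\end{equation}
We now prove three statements, using \eqref{loc} to pass between $\tau_x$ and
$\tau'_x$.

\emph{Some site ignites by time $t_*$, with probability at least $1-1/b-o(1)$.}
If $t_*=\tb/2$, this is Lemma \ref{seed}. Otherwise the number of sites $x$ with
$\tau'_x\le t_*$ has mean $b$. By \eqref{close} and independence, its variance is
at most $b+o(1)$. Chebyshev's inequality gives the claim.

\emph{The probability that $\tau\le t_*$ and a second site ignites by time
$\tau+s$ is $o(1)$.} Close pairs are covered by \eqref{close}. By independence
and Lemma \ref{shift}, the remaining pairs contribute at most
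\[
L^2F(t_*)\sup_{t\le t_*}\P(t\le\tau'_0\le t+s)
\le bL\big(o(1)\,b/L+O(L^{-10})\big)=o(1).
\]

\emph{With probability $1-o(1)$, the event $\cE_x(M,L-\ell-1)$ occurs for every
$x$ which ignites by time $t_*$.} This event depends on the data of an interval
disjoint from $[x-\ell,x+1]$, so it is independent of $\tau'_x$. By
\eqref{eprob}, the expected number of $x$ with $\tau'_x\le t_*$ for which it
fails is $LF(t_*)\,o(1)=o(1)$.

Hence, with probability at least $1-1/b-o(1)$, all of the following hold. The
event $\cG$ occurs, $\tau\le t_*$, exactly one site $X$ ignites by time $\tau+s$,
and $\cE_X(M,L-\ell-1)$ occurs. On this event we check the hypotheses of
Proposition \ref{run} with $\sigma=\tau$, $m=M$ and $N=L-\ell-1$, labelling the
sites so that $X=0$.

Item 1 follows from \eqref{same} and the definition of ignition, and item 2 has
just been shown. For item 3, take an $R$-wall $y\in[N-\ell,N]$. In $\omega$ the
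sites $1$ and $y$ are void at time $\tb$, and no jump inside $[2,y]$ is
suppressed up to time $\tau+s$. So up to that time $\omega$ coincides on $[2,y]$
with the closed process. Item 3 now follows from Lemma \ref{good}.

Since $(a-5\delta)(L-2\ell-5)\ge\alpha L$ for large $L$, the proposition gives
\[
\liminf_{L\to\infty}\P\big(T_L(\alpha)\le\tb\,\big)\ge1-1/b .
\]
Here $\tb=2C_*m_L^{1-\gamma}$ does not depend on $b$. Letting $b\to\infty$
completes the proof. \qed

\section{Computation of the gain}\label{sec:gain}

It remains to prove Theorem \ref{thm2}. Write $\Delta(n)=n-h(n)$ and
$\beta=1/(\gamma-1)$. For $n\ge1$ the definition of $h(n)$ also makes sense when
$\eps=0$, and we then write $h_0(n)$. Let
\[
U(t)=\sum_{k\ge1}\P(S_k>t)
\]
be the mean at time $t$ of the death process started from infinity. Then
$h(n)=\E U(B_n)$.

\subsection{The gain from an occupied site}

\begin{lemma}\label{occ}
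There is $c_\gamma>0$, depending only on $\gamma$, such that for all $\eps\ge0$
and $n\ge1$,
\[
\Delta(n)\ge c_\gamma-\eps^\gamma\sum_{j\ge n}j^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Start the death process from a finite state, and let $z(t)-\eps$ be its mean. By
Jensen's inequality, $z'\le-z^\gamma+\eps^\gamma$. The function
$((\gamma-1)t)^{-\beta}+\eps^\gamma t$ is a supersolution of the corresponding
equation, and is infinite at $t=0$. Comparing the two, and letting the starting
state tend to infinity, gives
\begin{equation}\label{hb}
h(n)+\eps\le\E\big[((\gamma-1)B_n)^{-\beta}\big]+\eps^\gamma\,\E B_n .
\end{equation}

To estimate the first term, put
\[
\varphi(t,x)=\big((\gamma-1)t+x^{1-\gamma}\big)^{-\beta},\qquad
\vartheta=\big(1+(\gamma-1)tx^{\gamma-1}\big)^{-1}.
\]
Differentiation shows that
\[
\partial_t\varphi+x^\gamma\partial_x\varphi=0,\qquad
\partial_x^2\varphi=-\gamma\,\vartheta^{1+\beta}(1-\vartheta)/x\le0 .
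\]
Let $Z_t$ be $\eps$ plus the birth process started from $n$. It starts from
$x_0=n+\eps\ge1$ and increases by one at rate $Z_t^\gamma$. By Taylor's formula,
$\varphi(t,Z_t)$ has drift $-Z_t^\gamma\,\Gamma(t,Z_t)$, where
\[
\Gamma(t,x)=\int_0^1(1-y)\,|\partial_x^2\varphi(t,x+y)|\,dy .
\]
The $i$-th birth takes place at time $B_{n,i}$. Optional stopping at these times,
the compensation formula and Fatou's lemma yield
\begin{equation}\label{comp}
\E\big[((\gamma-1)B_n)^{-\beta}\big]\le x_0-\sum_{i\ge1}\E\,\Gamma(B_{n,i},x_0+i-1).
\end{equation}

There are at least $x_0$ integers $i\in[x_0,3x_0]$. For each of them, $B_{n,i}$
lies between $G_i(4x_0)^{-\gamma}$ and $G_ix_0^{-\gamma}$, where $G_i$ is a sum
of $i$ independent standard exponential variables. The probability that
$i/2\le G_i\le2i$ is bounded below by a positive absolute constant. On that
event, for $t=B_{n,i}$ and $x\in[x_0,4x_0]$, the quantity $\vartheta$ is bounded
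away from $0$ and $1$ by constants depending only on $\gamma$. So each of these
terms in \eqref{comp} is at least $c_\gamma/x_0$. Inserting \eqref{comp} into
\eqref{hb} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, item 1]
By Lemma \ref{occ} and \eqref{tail}, the function $\Delta$ is bounded below and
$\liminf_n\Delta(n)\ge c_\gamma$. As $\rho\to\infty$, the $\mu$-measure of every
finite set tends to zero. Hence $\liminf_{\rho\to\infty}a(\mu)\ge c_\gamma$.
\end{proof}

\subsection{Small diffusion parameter}

When $\eps$ is small and $\rho$ is close to $\rho_c$, most sites are empty. We
must then compare the loss $h(0)$ at an empty site with the gain $\Delta(1)$ from
a single particle. This comparison rests on the following inequality at $\eps=0$.

\begin{lemma}\label{ineq}
$\displaystyle\sum_{j\ge2}j^{-\gamma}\big(h_0(j)-j\,h_0(1)\big)>0$.
\end{lemma}

\begin{proof}
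Here $g(n)=v(n)=n^\gamma$. Put $q(k,n)=\P(S_k>B_n)$. By symmetry $q(n,n)=1/2$, so
\[
h_0(1)=\tfrac12+\xi,\qquad \xi:=\sum_{k\ge2}q(k,1)>0 .
\]
Conditioning on the first jump of the fast process gives
$n^\gamma\big(q(k,n+1)-q(k,n)\big)=k^\gamma\nu_n(k)$. Summing over $k$, we get
\[
h_0(n+1)-h_0(n)=\sum_{k\ge1}(k/n)^\gamma\nu_n(k)\ge q(n,n)=\tfrac12 .
\]
For $n=1$ this sum equals $\sum_k(k^\gamma-(k-1)^\gamma)q(k,1)$, which is at
least $\frac12+3\xi$. Therefore $h_0(j)\ge j/2+4\xi$, that is,
\begin{equation}\label{smallj}
h_0(j)-j\,h_0(1)\ge(4-j)\,\xi\qquad(j\ge2).
\end{equation}
Lemma \ref{occ} gives $h_0(2)<2$. Hence $\xi<1/4$ and $h_0(1)<3/4$.

For large $j$ we use a submartingale. The function
$\Phi(x,y)=(x^{1-\gamma}+y^{1-\gamma})^{-\beta}$ is increasing and concave in
each variable, and $x^\gamma\partial_x\Phi=y^\gamma\partial_y\Phi=\Phi^\gamma$.
Put $\Psi(i,j)=\Phi(i+1,j-1)$ for $i\ge0$ and $j\ge2$. By concavity,
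\[
\cL'\Psi(i,j)\ge\Phi(i+1,j)^\gamma-\Phi(i,j-1)^\gamma\ge0 ,
\]
where $\Phi(0,\cdot)=0$. So $\Psi$ is a bounded submartingale along the fast
process started from $(i,j)$ with $i$ finite. At absorption it equals the first
coordinate plus one. Letting $i\to\infty$ gives $h_0(j)+1\ge j-1$. For $j\ge8$ it
follows that $h_0(j)\ge3j/4\ge j\,h_0(1)$.

By \eqref{smallj}, and since $j^{-\gamma}\le2^{-\gamma}\cdot4/j^2$ for $j\ge2$,
the sum in the lemma is at least
\[
\xi\sum_{j=2}^7(4-j)j^{-\gamma}\ge
\xi\,2^{-\gamma}\Big(2-4\Big(\frac1{25}+\frac2{36}+\frac3{49}\Big)\Big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, item 2]
By Lemma \ref{occ}, if $\eps$ is small then $\Delta(n)>0$ for all $n\ge1$. So
$a(\mu)\ge\mu(1)\Delta(1)-\mu(0)h(0)$, and $a(\mu)>0$ as soon as
\begin{equation}\label{suff}
\frac{\mu(1)}{\mu(0)}>\frac{h(0)}{\Delta(1)} .
\end{equation}

The difference $B_n-B_{n+1}$ is exponential with rate $v(n)$ and is independent
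of $B_{n+1}$. Therefore $h(n)/v(n)=\E\int_{B_{n+1}}^{B_n}U(t)\,dt$. Summing over
$n$ gives
\[
\frac{h(0)}{\eps^\gamma}+\sum_{j\ge1}\frac{h(j)}{v(j)}
\le\int_0^\infty U(t)\,dt=\sum_{j\ge1}\frac{j}{g(j)}\le\sum_{j\ge1}j^{1-\gamma}.
\]
By \eqref{tail} and dominated convergence, $h(j)\to h_0(j)$ as $\eps\to0$, for
each $j\ge1$. Fatou's lemma and Lemma \ref{ineq} then give
\[
\limsup_{\eps\to0}\frac{h(0)}{\eps^\gamma}
\le\sum_{j\ge1}j^{-\gamma}\big(j-h_0(j)\big)
<\big(1-h_0(1)\big)\sum_{j\ge1}j^{1-\gamma}.
\]
On the other hand, the product in \eqref{rhoc} tends to $1$ uniformly in $n$, so
$\rho_c/\eps^\gamma\to\sum_{j\ge1}j^{1-\gamma}$. Since $\Delta(1)\to1-h_0(1)>0$,
there is $\kappa\in(0,1/2)$, depending only on $\gamma$, such that
\[
\frac{h(0)}{\Delta(1)}\le(1-2\kappa)\rho_c\quad\mbox{for all small }\eps .
\]
The left-hand side of \eqref{suff} equals $\rho$ for the Poisson law and
$\rho/(1+\rho)$ for the geometric law. It is increasing in $\rho$, and
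$\rho_c\to0$ as $\eps\to0$. So for small $\eps$, \eqref{suff} holds for all
$\rho\ge(1-\kappa)\rho_c$.
\end{proof}

\end{document}
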